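\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}
\newtheorem*{Conj}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qss}{{\bf QI}_m}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\sgn}{\mathrm{sgn}}

\numberwithin{equation}{section}

\begin{document}

\title[The Feigin--Veselov conjecture for $S_n$]{The Feigin--Veselov conjecture for the $m$-quasiinvariants of $S_n$ and a presentation of their coinvariant ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Veselov conjectured in 2002 that the $m$-quasiinvariants of a Coxeter group have a basis, over the invariants, of $m$-harmonic polynomials. Etingof and Ginzburg found a counterexample with unequal multiplicities, but the conjecture was expected to survive for constant multiplicities, and so for $S_n$. We show that it is false for $S_n$. It first fails for $S_5$, and for large odd $n$ it fails for every $m$ between $1$ and a constant times $n^2$. If $m\ge1$ and $m \not\equiv 1 \pmod 3$, it fails for all large $n$. In the other direction, we prove it for any given group and all but finitely many $m$. For $m\ge\binom n2-2$ we also present the quasiinvariants of $S_n$ modulo symmetric functions by generators and relations.
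\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S_n$ permute the variables of ${\bf R}=\C[x_1,\dots,x_n]$, and let $\Lambda_n=\C[e_1,\dots,e_n]$ be the subring of symmetric polynomials. The module ${\bf R}$ is free over $\Lambda_n$, and it has a canonical space of generators. This is the space of harmonic polynomials, those killed by $p(\partial_1,\dots,\partial_n)$ for every symmetric $p$ without constant term. Each class in the ring of coinvariants ${\bf R}/\langle e_1,\dots,e_n\rangle$ contains exactly one harmonic polynomial.

Following Chalykh, Feigin and Veselov \cite{CV,FV}, we call $P\in{\bf R}$ \emph{$m$-quasiinvariant} if $(x_i-x_j)^{2m+1}$ divides $P-(i,j)P$ for all $i<j$. These polynomials form a ring $\qss$ lying between $\Lambda_n$ and ${\bf R}$. In this setting the Laplacian is replaced by the Calogero--Moser operator
$$L_m=\sum_{i=1}^n\partial_i^2-2m\sum_{i<j}\frac{1}{x_i-x_j}(\partial_i-\partial_j).$$
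It belongs to a commuting family of operators $\mathcal L_p$, $p\in\Lambda_n$, deforming the $p(\partial_1,\dots,\partial_n)$. A polynomial is \emph{$m$-harmonic} if it is killed by $\mathcal L_p$ for every $p$ without constant term. All of this makes sense for a finite Coxeter group, with one multiplicity $m$ for each conjugacy class of reflections.

\begin{Conj}[Feigin and Veselov {\cite[Conjecture 3]{FV}}]
Any basis of the space of $m$-harmonic polynomials is a basis of the $m$-quasiinvariants as a module over the invariants.
\end{Conj}

This was proved for dihedral groups in \cite{FV,F}; see \cite{W} for recent formulas in that case. Felder and Veselov \cite{FeV} found the degrees of the $m$-harmonics, and Etingof and Ginzburg \cite{EG} proved that the quasiinvariants are free on generators of exactly these degrees. Etingof and Ginzburg also observed that the conjecture itself fails for $B_6$ with multiplicities $0$ and $1$. Felder and Veselov \cite[Section 5]{FeV} suggested that this probably never happens when the multiplicity is constant, as it must be for $S_n$. The question of how often the conjecture fails was raised again in \cite[Section 6]{FV3}.

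For $S_n$, Bandlow and Musiker \cite{BM} showed that the integrals
\begin{equation}\label{eq:t}
t_{jk}=\int_{x_1}^{x_j}s^k\prod_{i=1}^n(s-x_i)^m\,ds\qquad(2\le j\le n,\ 0\le k\le n-2)
\end{equation}
are a basis for the isotypic component $[n-1,1]$ of
$$\qss^*=\qss/\langle e_1,\dots,e_n\rangle.$$
They asked for bases of the other components on which $L_m$ acts simply, and Tsuchida \cite{T} treated the hook shapes. The conjecture would give a basis on which the whole commuting family acts by zero. Our main result is that such a basis often does not exist.

\begin{Thm}\label{Thm:Main}
Consider the Feigin--Veselov conjecture for $S_n$.
\begin{enumerate}
\item[(a)] For each $n$, it holds for all but finitely many $m$. For $n\le4$ it holds for all $m$.
\item[(b)] For each odd $n\ge5$, it fails for some $m$. If $n$ is odd and sufficiently large, it fails for every $m$ with $1\le m\le n^2/10^6$.
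\item[(c)] For each $m\ge1$, it fails for all sufficiently large even $n$ such that $3$ divides $m(m+1)(n-1)$.
\end{enumerate}
\end{Thm}

Part (a) is proved in section~\ref{Sec:Large}, where its first assertion is established for every finite Coxeter group. In section~\ref{Sec:Ideal} we attach two equations to a partition of $n$, and show that a solution of either one puts a nonzero $m$-harmonic polynomial in the ideal $\langle e_1,\dots,e_n\rangle$. In section~\ref{Sec:Moments} we construct partitions solving these equations.

The multiplication in $\qss^*$ also departs from the classical case. In section~\ref{Sec:Ring} we determine it completely for large $m$.

\begin{Thm}\label{Thm:Ring}
Let $n\ge3$ and $m\ge\binom n2-2$, and put $2r=n!-\binom{2n-2}{n-1}$. The commutative algebra $\qss^*$ is generated by the $t_{jk}$ and homogeneous elements $z_1,\dots,z_r,z'_1,\dots,z'_r$, with defining relations
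\begin{gather*}
t_{ik}t_{jl}+t_{jk}t_{il}=0,\qquad t_{jk}z_a=t_{jk}z'_a=z_az_b=z'_az'_b=0,\\
z_az'_b=\delta_{ab}\det(t_{jk}),
\end{gather*}
for all values of the indices. A minimal homogeneous generating set of the algebra $\qss$ has $n+(n-1)^2+2r$ elements.
\end{Thm}

Here the integrals (\ref{eq:t}) generate exactly the components of hook shape, and the $z_a,z'_a$ are a basis for all the other components.

\section{Definitions and Notation}\label{Sec:Def}

We write $N=\binom n2$, $\Delta=\prod_{i<j}(x_i-x_j)$, and
$$p_k=\sum_i x_i^k,\qquad y_i=x_i-p_1/n,\qquad q_k=\sum_i y_i^k.$$
The ideal of $\qss$ generated by $e_1,\dots,e_n$ is $I_m$, and the space of $m$-harmonics is $H_m$.

Rows and columns of a Young diagram are numbered from $0$. Thus $\lambda_i$ is the length of row $i$, and the cell $(i,j)$ lies in $\lambda$ when $0\le j<\lambda_i$. The conjugate partition is $\lambda'$, and the irreducible $S_n$-module of shape $\lambda$ is $V_\lambda$. We set
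$$b(\lambda)=\sum_i i\lambda_i=\sum_j\binom{\lambda'_j}2,\qquad \ct(\lambda)=b(\lambda')-b(\lambda).$$
The sum of all transpositions acts on $V_\lambda$ by $\ct(\lambda)$. We give the cell $(i,j)$ the weight $u(i,j)=(m+1)i-mj$, and define, with sums over the cells of $\lambda\vdash n$,
$$U_1(\lambda)=\sum u,\qquad U_2(\lambda)=\sum\binom{u+1}2,\qquad G(\lambda)=2U_1(\lambda)+n.$$
Note that $U_1(\lambda)=b(\lambda)-m\,\ct(\lambda)$.

Let $S_n$ act diagonally on $M_\lambda={\bf R}\otimes V_\lambda$, and let $X_\lambda$ be the space of invariants. The \emph{Dunkl operators} on $M_\lambda$ are
$$Y_i(f\otimes a)=\partial_if\otimes a-m\sum_{j\ne i}\frac{f-(i,j)f}{x_i-x_j}\otimes(i,j)a.$$
They commute, they are permuted by $S_n$, and for symmetric $p$ they satisfy
\begin{equation}\label{eq:rel}
[Y_i,x_i]=1-m\sum_{j\ne i}(i,j),\qquad [Y_i,p]=\partial_ip,\qquad [p_2(Y),x_i]=2Y_i
\end{equation}
(see \cite{DO}). For $p\in\Lambda_n$, the operator $\mathcal L_p$ is the differential operator that agrees with $p(Y)$ on $X_{[n]}=\Lambda_n$. In particular $\mathcal L_{p_1}=\sum\partial_i$ and $\mathcal L_{p_2}=L_m$. We call an element of $X_\lambda$ \emph{harmonic} if it is killed by $p_k(Y)$ for all $k\ge1$.

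\section{Useful Facts About Quasiinvariants}\label{Sec:Facts}

We rely on three known results.

\begin{Prop}[\cite{FV,EG}]\label{Prop:EG}
The operators $\mathcal L_p$ preserve $\qss$, commute with $S_n$, and lower degrees by $\deg p$ for homogeneous $p$. The space $H_m$ is a graded subspace of $\qss$ of dimension $n!$, and $\qss$ is free of rank $n!$ over $\Lambda_n$. The top degree of $\qss^*$ is spanned by $\Delta^{2m+1}$, and multiplication followed by projection to this degree is a nondegenerate pairing on $\qss^*$.
\end{Prop}

It follows that the conjecture holds if and only if $H_m$ generates $\qss$ over $\Lambda_n$, and also if and only if $H_m\cap I_m=0$.

\begin{Prop}[\cite{FeV,EG}]\label{Prop:Hilb}
The $\lambda$-isotypic component of $\qss^*$ is that of the classical coinvariants, with all degrees raised by $m(N-\ct(\lambda))$.
\end{Prop}

Classically $V_\lambda$ first occurs in degree $b(\lambda)$. It occurs there once, as the span of the Specht polynomials. So the least degree of $V_\lambda$ in $\qss$ is $U_1(\lambda)+mN$.

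\begin{Prop}[{\cite[Proposition 6.6]{BEG}}; see also \cite{BC}]\label{Prop:BEG}
There is an isomorphism of $\Lambda_n$-modules
$$\qss\cong\bigoplus_{\lambda\vdash n}X_\lambda^{\oplus\dim V_\lambda}$$
which carries each $\mathcal L_p$ to $p(Y)$. The same holds for any finite Coxeter group $W$ acting on $\mathfrak h$, with the modules $X_\tau=(\C[\mathfrak h]\otimes\tau)^W$ for irreducible $\tau$ and the Dunkl operators of $W$.
\end{Prop}

\section{The Conjecture Holds For Large $m$}\label{Sec:Large}

In the model of Proposition~\ref{Prop:BEG} the underlying spaces do not depend on $m$. We may therefore treat $m$ as a variable and compare with $m=0$.

\begin{Thm}\label{Thm:Generic}
For every finite Coxeter group there is a polynomial $F$ in the multiplicities, with $F(0)\ne0$, such that the conjecture holds whenever $F(m)\ne0$. In particular it holds for all but finitely many constant multiplicities.
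\end{Thm}

\begin{proof}
Fix $\tau$, and choose an invariant inner product on a real form of $\tau$. Define a bilinear form on $\C[\mathfrak h]\otimes\tau$ by
$$(f\otimes a,\,g)_m=\big\langle a,\,(f(Y)g)(0)\big\rangle.$$
It depends polynomially on $m$, different degrees are orthogonal, and $(pf,g)_m=(f,p(Y)g)_m$. At $m=0$ it is positive definite on real vectors.

Write $X=X_\tau$, and let $J\subset X$ be the span of the multiples of invariant polynomials of positive degree. As $X$ is finitely generated, there is a $D$ with $X_j=J_j$ for $j>D$. Let $F$ be the product, over all $\tau$ and $j\le D$, of the Gram determinants of the form on $X_j$ and on $J_j$. These spaces are defined over the reals, so $F(0)\neq0$.

Suppose $F(m)\ne0$. For $j\le D$ we have $X_j=J_j\oplus K_j$, where $K_j=\{g\in X_j:(J_j,g)_m=0\}$. Let $g\in K_j$ and let $p$ be a homogeneous invariant of positive degree. Then $(f,p(Y)g)_m=(pf,g)_m=0$ for all $f\in X$, and so $p(Y)g=0$. Thus harmonic elements span $X/J$, and hence generate $X$. Now apply Proposition~\ref{Prop:BEG}.
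\end{proof}

If we keep only the operator $L_m$, there are no exceptional values.

\begin{Prop}\label{Prop:Lm}
For all $n$ and $m$, the module $\qss$ has a homogeneous basis over $\Lambda_n$ which is killed by $L_m$. For even $n$ it can be chosen translation invariant.
\end{Prop}

\begin{proof}
For odd $n$ let $X=\qss$ and $q=p_2$. For even $n$ let $X$ be the translation invariant part of $\qss$, so that $\qss=X[p_1]$, and let $q=q_2$. By the product rule, $[L_m,q]$ acts on $X_d$ by a scalar $\eta$, equal to $4d-4mN+2n$ in the first case and to
\begin{equation}\label{eq:eta}
4d-4mN+2(n-1)
\end{equation}
in the second. In both cases $\eta\equiv2\pmod4$. Given $0\ne f\in X_d$, take $k$ maximal with $L_m^kf\ne0$. Then
$$L_m^{k+1}(qf)=(k+1)(\eta-4k)L_m^kf\ne0.$$
So $f\mapsto L_m(qf)$ is bijective on each $X_d$, and $X=(X\cap\ker L_m)\oplus qX$. Therefore $X\cap\ker L_m$ maps onto $\qss^*$.
\end{proof}

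\begin{proof}[Proof of Theorem~\ref{Thm:Main}(a)]
The first assertion is part of Theorem~\ref{Thm:Generic}. For $n=4$, choose the basis of Proposition~\ref{Prop:Lm} inside the isotypic components. By Proposition~\ref{Prop:Hilb} the degrees within one component differ by at most $2$, so $\mathcal L_{p_k}$ also kills the basis for $k\geq3$. For $n\le3$ the degrees differ by at most $1$, and any translation invariant homogeneous basis of the components is harmonic.
\end{proof}

\section{Harmonic Polynomials Inside The Ideal}\label{Sec:Ideal}

Fix $\lambda\vdash n$ with $n\geq3$, and write $U_1,U_2,G$ for its statistics. We look for elements of $H_m\cap I_m$ two and three degrees above the first occurrence of $V_\lambda$. The first case uses multiplication by a quadratic invariant, as does the $B_6$ example of \cite{EG}.

\begin{Prop}\label{Prop:two}
If $G=1$, the conjecture fails.
\end{Prop}

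\begin{proof}
Let $P\ne0$ be an element of the $\lambda$-component of $\qss$ of least degree $d=U_1+mN$. By minimality, $P$ is harmonic and $\mathcal L_{p_k}(q_2P)=0$ for $k\ge3$. Both $P$ and $q_2$ are translation invariant. The computation (\ref{eq:eta}), which is valid for any $n$, gives $L_m(q_2P)=2(G-1)P$. So $q_2P\in H_m\cap I_m$.
\end{proof}

For example, $G=1$ in each of the following cases.
\begin{equation}\label{eq:examples}
\begin{array}{c|c|c|c|c}
n&\lambda&b(\lambda)&\ct(\lambda)&m\\ \hline
5&[3,2]&2&2&2\\
7&[4,3]&3&6&1\\
2a+3\ge7&[a+1,3,1^{a-1}]&\binom{a+1}2+2&1&(n^2+15)/8
\end{array}
\end{equation}
The first line says that $S_5$ has a $2$-harmonic polynomial $P$ of degree $18$ for which $q_2P$ is also $2$-harmonic.

Since $G\equiv n\pmod2$, Proposition~\ref{Prop:two} says nothing about even $n$. For those we use the following.

\begin{Prop}\label{Prop:three}
Put $\gamma=m(m+1)N$. The conjecture fails if $G\ne-1$ and
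\begin{equation}\label{eq:cubic}
6U_2(G-5)-3\gamma(G-1)+\frac{2(n^2-1)(G-2)}{n}=0.
\end{equation}
\end{Prop}

We work in the translation invariant part of $M_\lambda$. It is preserved by the $y_i$ and the $Y_i$, and on it $\sum y_i=\sum Y_i=0$. Set
$$E_k=\sum_iy_i^kY_i,\qquad D_k=\sum_iy_i^kY_i^2,\qquad \Theta=\sum_iY_i^3.$$
By (\ref{eq:rel}) we have $[D_0,y_i]=2Y_i$, and so $[D_0,D_1]=2\Theta$. From the definition of the $Y_i$, the operator $E_1$ acts on $S_n$-invariants of degree $j$ by $j+m(N-\ct(\lambda))$. We abbreviate
$$\alpha=1+m-\frac1n,\qquad \beta=\alpha-mn,\qquad \kappa=3\Big(\alpha+\beta-\frac2n\Big).$$

\begin{Lem}\label{Lem:comm}
Let $f\in X_\lambda$ be translation invariant, with $E_1f=df$. Then
\begin{align*}
[D_0,q_2]f&=(4d+2n\beta)f, & [D_1,q_3]f&=6E_3f+(\kappa-6d/n)q_2f,\\
[D_0,q_3]f&=6E_2f, & [D_0,E_3]f&=6D_2f+2(2\alpha+\beta)df,\\
[\Theta,q_2]f&=6D_1f, & [\Theta,q_3]f&=9D_2f-\tfrac9nq_2D_0f+\kappa(3d+n\beta)f.
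\end{align*}
\end{Lem}

\begin{proof}
Let $c_i=[Y_i,y_i]$. If $g_1,\dots,g_n$ satisfy $(i,j)g_i=g_j$, then (\ref{eq:rel}) gives $c_ig_i=\alpha g_i-m\sum_jg_j$. Hence
$$c_if=\beta f,\quad c_iy_if=\alpha y_if,\quad c_iY_if=\alpha Y_if,\quad c_iy_iY_if=\alpha y_iY_if-mdf.$$
For symmetric $q$ put $r_i=[Y_i,q]$ and $r_i'=[Y_i,r_i]$. Then
$$[Y_i^2,q]=2r_iY_i+r'_i,\qquad [Y_i^3,q]=3r_iY_i^2+2r'_iY_i+Y_ir'_i.$$
For $q=q_2$ we have $r_i=2y_i$ and $r_i'=2c_i$. For $q=q_3$ we have $r_i=3y_i^2-3q_2/n$ and $r_i'=3(c_iy_i+y_ic_i)-6y_i/n$, so that $r'_if=\kappa y_if$ and $\sum r'_iY_if=\kappa df$. Summing over $i$ gives the five commutators with $q_2$ and $q_3$. The remaining one follows from $[D_0,y_i^3]=6y_i^2Y_i+2c_iy_i+4y_ic_i$.
\end{proof}

From now on, $v$ spans the lowest degree of $X_\lambda$, which is $b(\lambda)$. It is killed by every invariant operator which lowers degrees, so it is translation invariant. Its $E_1$-eigenvalue is $d=U_1+mN$, and
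$$2d+n\beta=G-1.$$
We also need its $D_2$-eigenvalue. This comes from the standard triangularity of Cherednik's operators; compare \cite{DO,Gr}.

\begin{Lem}\label{Lem:eig}
We have $D_2v=\delta v$, where
$$\delta=2U_2-U_1+(mn-2m-1)d-m^2N(2n-1)/3.$$
\end{Lem}

\begin{proof}
Since $D_2$ preserves the line through $v$, some $\delta$ exists. Let $\zeta_i=x_iY_i-m\sum_{j>i}(i,j)$. As $v$ is invariant,
$$\sum_i\zeta_i^2v=\sum_i(x_iY_i)^2v-m(n-1)dv+m^2\sum_i(n-i)^2v.$$
We have $[Y_i,x_i]Y_iv=(1+m)Y_iv$. Also $\sum x_i^2Y_i^2v=D_2v$, because $D_0v=D_1v=0$. Therefore
\begin{equation}\label{eq:zeta}
\sum_i\zeta_i^2v=\big(\delta+(1+2m-mn)d+m^2N(2n-1)/3\big)v.
\end{equation}

Let $\xi$ be the weakly decreasing sequence with $\lambda_k$ entries equal to $k$ for each $k\ge0$. The coordinates of $v$ are combinations of Specht polynomials, so all their exponents are rearrangements of $\xi$. Let $M'$ consist of those $g=\sum x^\eta\otimes g_\eta$ in which the decreasing rearrangement of every $\eta$ is dominated by $\xi$. Modulo monomials strictly lower in dominance order,
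$$x_i\,\frac{x^\eta-x^{(i,j)\eta}}{x_i-x_j}$$
equals $x^\eta$, $0$ or $-x^{(i,j)\eta}$, according as $\eta_i$ is greater than, equal to or less than $\eta_j$. So $\zeta_i$ preserves $M'$, and for $g\in M'$
\begin{align*}
(\zeta_ig)_\xi&=\xi_ig_\xi-m\sum_{j:\,\xi_j<\xi_i}(i,j)\big(g_\xi-g_{(i,j)\xi}\big)-m\sum_{j>i}(i,j)g_{(i,j)\xi}\\
&=\Big(\xi_i-m\sum_{j>i}(i,j)\Big)g_\xi.
\end{align*}
The vector $v_\xi$ spans the line in $V_\lambda$ fixed by the stabilizer of $\xi$. It is thus Young's seminormal vector for the tableau filled with $n,n-1,\dots,1$ along successive rows. If $i$ occupies the cell $(k,l)$, then $\xi_i=k$, and the Jucys--Murphy element $\sum_{j>i}(i,j)$ acts on $v_\xi$ by $l-k$. Since $k-m(l-k)=u(k,l)$, the scalar in (\ref{eq:zeta}) equals $\sum u^2=2U_2-U_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:three}]
Let $v'=E_2v$ and
$$w=(G+1)q_3v-3q_2v'.$$
The polynomials $q_2$ and $q_3$ are coprime. If $w$ were zero, then $v/q_2$ would be an element of $X_\lambda$ of smaller degree than $v$. So $w\ne0$, and by Proposition~\ref{Prop:BEG} it suffices to show that $w$ is harmonic.

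We have $p_1(Y)w=0$ by translation invariance, and $p_k(Y)w=0$ for $k\ge4$ by degree. Also $D_0v'=\Theta v'=0$ by degree. Lemma~\ref{Lem:comm} gives $D_0q_3v=6v'$ and $D_0q_2v'=2(G+1)v'$, so $D_0w=0$.

It remains to compute $\Theta w$. By the two lemmas,
$$\Theta q_3v=Bv,\qquad B=9\delta+\kappa(d+G-1).$$
Define $a$ by $\Theta q_2v'=6av$. Since
$$\Theta q_2v'=6D_1v'=D_1D_0q_3v=D_0D_1q_3v-2\Theta q_3v,$$
Lemma~\ref{Lem:comm} gives
$$6a=36\delta+12(2\alpha+\beta)d+2(G-1)(\kappa-6d/n)-2B,$$
that is, $a=3\delta+d(4+4m-mn-2G/n)$. Substituting the values of $\delta$, $d$ and $\kappa$, we obtain
$$a=6U_2+n-\gamma-\frac{G^2}n,\qquad \frac B3=a+n-2\gamma+\frac{G^2-6G+4}n.$$
Finally $\Theta w=\big((G+1)B-18a\big)v$, and this coefficient is three times the left side of (\ref{eq:cubic}).
\end{proof}

\section{Partitions With Prescribed Moments}\label{Sec:Moments}

To use these criteria we must find partitions whose statistics take given values exactly.

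\begin{Prop}\label{Prop:moments}
Fix $m\ge1$ and $C>0$, and let $n$ be sufficiently large. For all integers $T_1,T_2$ with
$$|T_1|\le Cn,\qquad |T_2-m(m+1)n^2/4|\le Cn,$$
there is a $\lambda\vdash n$ with $U_1(\lambda)=T_1$ and $U_2(\lambda)=T_2$.
\end{Prop}

\begin{proof}
Put $\rho=\sqrt n$. Implied constants depend only on $m$ and $C$. Let $\omega(u)=\big(1,u,\binom{u+1}2\big)$. The \emph{error} of a diagram is $(n,T_1,T_2)-\sum\omega(u)$, the sum being over its cells. We start from an approximate solution and reduce its error to zero.

\emph{Step 1: an approximate solution.}
Let $3t^2=m(m+1)n$. The quadrilateral with vertices $(0,0),(3t,0),(t,t),(0,3t)$ in the $(x,y)$-plane has area $3t^2$. The integrals of $x-y$ and $(x-y)^2$ over it are $0$ and $9t^4/2$. Let $\nu$ be the diagram of all cells $(i,j)$ for which $((m+1)i,mj)$ lies in the quadrilateral. Comparing sums with integrals, its error is $(O(\rho),O(\rho^2),O(\rho^3))$.

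In the range $0\le i\le t/(m+1)$ we have
$$\nu_i=1+\lfloor(3t-2(m+1)i)/m\rfloor.$$
Consecutive rows in this range differ in length by at least $2$. The first vacant cell of row $i$ has weight $u_i=3(m+1)i-3t+O(1)$, and $u_{i+m}=u_i+h$, where $h=3m(m+1)$. Choose three separated blocks of $K$ consecutive rows in the interior of this range, with $K\asymp\rho$.

Call the rows $i_3,i_3+m,i_3+2m,\dots$ of the third block \emph{switches}, numbered $0,1,2,\dots$. Add one cell to each odd switch. This does not change the order of the error. To \emph{toggle} a switch is to add a cell if it is even, and to remove the added cell if it is odd. Any set of switches can be toggled.

\emph{Step 2: reducing the error.}
We change the length of row $i_1+k$ of the first block by a bounded integer $\epsilon_k$, for $1\le k\le K$. Put $\tilde u_k=3(m+1)(i_1+k)-3t$. The sum $\sum\omega(u)$ changes by
$$\sum_k\epsilon_k\,(1,\tilde u_k,\tilde u_k^2/2)+(0,O(\rho),O(\rho^2)).$$
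Solving a triangular system, we find bounded reals $c_0,c_1,c_2$ such that the new error is $(O(1),O(\rho),O(\rho^2))$ provided that
\begin{equation}\label{eq:round}
\sum_k\epsilon_k(k/K)^l=Kc_l+O(1)\qquad(l=0,1,2).
\end{equation}
Let $\varphi(s)$ be $s(1-s)$ times the polynomial of degree at most $2$ for which $\int_0^1\varphi(s)s^l\,ds=c_l$. Its coefficients are bounded. Put
$$\Phi_k=K\int_0^{k/K}\varphi(s)\,ds,\qquad \epsilon_k=\lfloor\Phi_k\rfloor-\lfloor\Phi_{k-1}\rfloor.$$
Summation by parts gives (\ref{eq:round}). Since $|\epsilon_k-\varphi(k/K)|<1+O(1/K)$, we have $|\epsilon_{k+1}-\epsilon_k|\le2$ and $|\epsilon_1|,|\epsilon_K|\le1$. So the result is still a diagram.

\emph{Step 3: congruences.}
Take three consecutive rows $i_2,i_2+1,i_2+2$ of the second block, and consider six moves. We may change the length of the first row by $-1$, $1$ or $2$, of the second by $-1$ or $1$, or of the third by $1$. The resulting changes in $\sum\omega(u)$ generate the same group as the values of $\omega(u)$ at three consecutive cells of the first row, two of the second, and one of the third.

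We claim that this group is $\Z^3$. Otherwise there are a prime $p$ and an integral linear form $\ell\not\equiv0\pmod p$ such that $p$ divides
$$\ell\big(\omega(u(i,j))\big)=\sum_{k+l\le2}a_{kl}\binom{i-i_2}k\binom jl\qquad(a_{kl}\in\Z)$$
at the six cells. The three rows show in turn that $p$ divides the $a_{0l}$, the $a_{1l}$ and $a_{20}$. As $u$ maps $\Z^2$ onto $\Z$, the form $\ell$ then vanishes modulo $p$ on $\omega(-1),\omega(0),\omega(1)$. These are a basis of $\Z^3$, which proves the claim.

Moving down by $2mh^2$ rows adds $2h^3$ to the weights involved in a move, and so does not change its effect modulo $h^3$. Each move thus has $\asymp\rho$ congruent copies in the second block. Using a bounded number of them, in distinct nonadjacent rows, we bring the error into $h^3\Z^3$. It is still $(O(1),O(\rho),O(\rho^2))$.

\emph{Step 4: removing the error.}
Write $\omega(u_{i_3}+hk)=g_0+kg_1+\binom k2g_2$. Then
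$$g_0=(1,O(\rho),O(\rho^2)),\qquad g_1=(0,h,O(\rho)),\qquad g_2=(0,0,h^2).$$
These vectors span a lattice of index $h^3$, which therefore contains the error. In this basis the error has integer coordinates $(O(1),O(\rho),O(\rho^2))$. For distinct odd $s,s'>0$, toggling changes $\sum\omega(u)$ as follows:
$$
\begin{array}{l|l}
\text{switches}&\text{change, in the basis }g_0,g_1,g_2\\ \hline
k&(-1)^k\big(1,k,\binom k2\big)\\
k,\ k+s&(-1)^{k+1}\big(0,s,O(\rho^2)\big)\\
k,\ k+s,\ k+s',\ k+s+s'&(-1)^k(0,0,ss').
\end{array}
$$
Restrict $s$ and $s'$ to at most a quarter of the number of switches. Every integer of size $O(\rho)$ is a sum of boundedly many terms $\pm s$. Dividing with remainder by the largest $s'$, we see that every integer of size $O(\rho^2)$ is a sum of boundedly many terms $\pm ss'$. So the three kinds of move clear the three coordinates in turn. Only boundedly many switches are used in all, so at each move we can choose $k$ of the required parity with all its switches still unused.
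\end{proof}

When $m$ grows with $n$ we use a different family of shapes.

\begin{Lem}\label{Lem:squares}
Let $n$ be odd, with $g=\lfloor(n-441)/462\rfloor\ge4$. There is an integer $b_0$, with $0\le b_0\le N$, such that for all integers $x,y\in[3,g^2/2]$ some $\lambda\vdash n$ has $b(\lambda)=b_0+x$ and $b(\lambda')=b_0+y$.
\end{Lem}

\begin{proof}
Let $\nu\vdash n$ be the self-conjugate partition with Durfee square of side $21$ and $\nu_i=21+(21-i)g$ for $1\le i\le20$. Its remaining long row has length $\nu_0\ge21+21g$. Put $b_0=b(\nu)$.

Adding $(t,-t,-t,t)$ to four consecutive row lengths in arithmetic progression preserves the size and $b(\lambda)$, and adds $2t^2$ to $b(\lambda')$. Adding $(1,-2,1)$ to three such lengths likewise adds $3$. By Lagrange's theorem,
$$y=2(t_1^2+t_2^2+t_3^2+t_4^2)+3\epsilon$$
with $0\le t_i\le g/2$ and $\epsilon\in\{0,1\}$. Make the corresponding changes on disjoint sets of rows among $1,\dots,19$. No length changes by more than $g/2$, so the result is a partition with the same first $21$ columns. Now do the same to these columns, using $x$.
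\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}(b) and (c)]
The first assertion of (b) follows from (\ref{eq:examples}). For the second, by Proposition~\ref{Prop:two} we need a partition with $U_1=-(n-1)/2$. For each of the finitely many $m<10^6$, Proposition~\ref{Prop:moments} provides one when $n$ is large.

Suppose $10^6\le m\le n^2/10^6$. Choose $x\in[3,m+2]$ so that
$$k=\frac{b_0+x+(n-1)/2}{m}$$
is an integer, and put $y=x+k$. Then $0\le k\le n^2/10^6$, so $y\le2n^2/10^6+2$. This is less than $g^2/2$ for large $n$. The partition given by Lemma~\ref{Lem:squares} has $\ct(\lambda)=k$, and so $U_1=b_0+x-mk=-(n-1)/2$. This proves (b).

For (c), choose $\theta\in\{m,-m-1\}$ so that $3$ divides $\theta(n-1)$. Since $n$ and $\gamma$ are even, the numbers
$$T_1=\frac{(3\theta-1)n}2+1,\qquad T_2=\frac\gamma2+\frac{\theta(n-1)}3$$
are integers. For large $n$, Proposition~\ref{Prop:moments} gives $\lambda\vdash n$ with $U_1=T_1$ and $U_2=T_2$. Then $G=3n\theta+2\ne-1$. Using $\gamma=\theta(\theta+1)N$, the left side of (\ref{eq:cubic}) is
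\begin{multline*}
(6U_2-3\gamma)(G-5)-12\gamma+6\theta(n^2-1)\\
=6\theta(n-1)\big((n\theta-1)-n(\theta+1)+(n+1)\big)=0.
\end{multline*}
Proposition~\ref{Prop:three} completes the proof.
\end{proof}

\section{A Presentation of the Ring of Coinvariants}\label{Sec:Ring}

We now prove Theorem~\ref{Thm:Ring}. For large $m$, the degrees in Proposition~\ref{Prop:Hilb} allow a product to be nonzero only when the following inequality is an equality. The passage from tensor products to subsets of $\Z^3$ in its proof is standard; see \cite{IP}. Hooks play a similar exceptional role in Marin's description \cite{Ma} of the Lie algebra generated by the transpositions.

\begin{Lem}\label{Lem:Kron}
If the sign representation occurs in $V_\lambda\otimes V_\mu\otimes V_\nu$, then
$$\ct(\lambda)+\ct(\mu)+\ct(\nu)\le N.$$
If equality holds, then one of the three shapes is $[n]$, or all three are hooks.
\end{Lem}

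\begin{proof}
The sign also occurs in the tensor product of the three Young permutation modules. That product has a basis of maps $\{1,\dots,n\}\to\Z_{\ge0}^3$, and some basis element must be fixed by no transposition. Its image is a set $P$ of $n$ points whose slices in the three coordinate directions have sizes $\lambda_i$, $\mu_i$ and $\nu_i$.

Let $n_k$ be the number of pairs of points of $P$ agreeing in exactly $k$ coordinates. Counting pairs within slices gives
$$b(\lambda')+b(\mu')+b(\nu')=n_1+2n_2=N-n_0+n_2.$$
A point $(i,j,k)$ is the larger member of at most $i+j+k$ of the pairs counted by $n_2$. Hence $n_2\le b(\lambda)+b(\mu)+b(\nu)$, with equality only if $P$ is an order ideal. Subtracting proves the inequality.

In the case of equality, $P$ is an order ideal and $n_0=0$. If $P$ lies in the union of the axes, all three shapes are hooks. Otherwise we may assume $(1,1,0)\in P$. Then $(0,0,1)\notin P$, since $n_0=0$, and so $\nu=[n]$.
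\end{proof}

Write $A=\qss^*$, with isotypic components $A_\lambda$ and positive degree part $A_+$. Let $\varepsilon$ be a nonzero linear form on $A$ vanishing below the top degree. It transforms by the sign character. By Proposition~\ref{Prop:EG} the form $\varepsilon(fg)$ is nondegenerate, and it pairs $A_\lambda$ with $A_{\lambda'}$.

\begin{Lem}\label{Lem:triple}
Let $m\ge N-2$, and let $f\in A_\lambda$, $g\in A_\mu$, $h\in A_\nu$ be homogeneous of positive degree. If $\varepsilon(fgh)\ne0$, then the three shapes are hooks whose leg lengths add up to $n-1$.
\end{Lem}

\begin{proof}
Lemma~\ref{Lem:Kron} applies, and none of the shapes is $[n]$. By Proposition~\ref{Prop:Hilb} we have $\deg f\ge m(N-\ct(\lambda))+1$, and likewise for $g$ and $h$. The three degrees add up to $(2m+1)N$, so
$$m\big(N-\ct(\lambda)-\ct(\mu)-\ct(\nu)\big)\le N-3<m.$$
Equality therefore holds in Lemma~\ref{Lem:Kron}. The statement about legs follows from $\ct([n-k,1^k])=N-kn$.
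\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Ring}]
Write $A=B\oplus Z$, where $B$ is the sum of the hook components and $Z$ is the sum of the others. These spaces are orthogonal complements. By Lemma~\ref{Lem:triple}, $B$ is a subalgebra and $ZA_+$ lies in the top degree. In particular $Z$ annihilates $B\cap A_+$.

We first describe $B$. Let $V=V_{[n-1,1]}$. Lemma~\ref{Lem:triple} shows that a product of two elements of $A_{[n-1,1]}$ can pair nontrivially only with $A_{[3,1^{n-3}]}$. (It can pair with the constants only if $V\cong V\otimes\sgn$, that is, only if $n=3$.) So the product lies in $A_{[n-2,1,1]}$. For fixed $k$, the $t_{jk}$ transform like the basis $x_j-x_1$ of $V$. The constituents of the symmetric square of $V$ have at most two rows, and therefore
\begin{equation}\label{eq:skew}
t_{ik}t_{jl}+t_{jk}t_{il}=0.
\end{equation}
By (\ref{eq:skew}), a monomial in the $t_{jk}$ vanishes if a first index or a second index is repeated. Otherwise it is determined up to sign by its sets $J$ and $K$ of first and second indices, and we call it $\pm t_{J,K}$. In $A$ we thus have
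$$\det(t_{jk})=(n-1)!\,t_{2,0}t_{3,1}\cdots t_{n,n-2}.$$

As a polynomial, $\det(t_{jk})$ is an antisymmetric quasiinvariant of degree $(2m+1)N$, and so it is a multiple of $\Delta^{2m+1}$. Subtracting consecutive rows turns it into the classical integral
$$\int_{x_1}^{x_2}\!ds_1\cdots\int_{x_{n-1}}^{x_n}\!ds_{n-1}\ \prod_{i<j}(s_j-s_i)\prod_{i,j}(s_i-x_j)^m.$$
For real $x_1<\dots<x_n$ the integrand has constant sign, so the multiple is nonzero. We normalize $\varepsilon$ by $\varepsilon(\det(t_{jk}))=1$.

It follows that $\varepsilon(t_{J,K}t_{J',K'})\ne0$ exactly when $J'$ and $K'$ are the complements of $J$ and $K$. Hence the $t_{J,K}$ are linearly independent. Their number is
$$\sum_k\binom{n-1}k^2=\binom{2n-2}{n-1}=\dim B,$$
so they are a basis of $B$. Up to scalars they are the minors of $(t_{jk})$; a basis of the hook components by such determinants is due to Tsuchida \cite{T}.

Next, the transposition $(1,2)$ reverses the sign of the form on $Z$. Its two eigenspaces are therefore isotropic and dual to each other, and each has dimension $r$. Let $z_a$ and $z'_a$ be dual homogeneous bases of them. Since $ZA_+$ lies in the top degree, all the stated relations hold. The algebra defined by these relations is spanned by the $n!$ elements $t_{J,K}$, $z_a$, $z'_a$, and it maps onto $A$. So it is isomorphic to $A$.

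Finally, the $t_{jk}$, $z_a$ and $z'_a$ are a basis of $A_+/A_+^2$. Their lifts generate $\qss$ together with $e_1,\dots,e_n$. None of the $e_i$ is redundant, because $\qss$ agrees with $\Lambda_n$ in degrees at most $n$.
\end{proof}

\section{Conclusions and Open Problems}

The $m$-harmonic polynomials of $S_n$ are a basis of the quasiinvariants when $m$ is large compared with $n$. When $n$ is large compared with $m\ge1$ they are not, with one family of possible exceptions. Our argument does not decide the case $m\equiv1\pmod3$, $n\equiv0,2\pmod6$, and we do not know whether the conjecture fails for all large $n$ there.

It would also be interesting to know the largest exceptional $m$ for a given $n$. By (\ref{eq:examples}) it is at least $(n^2+15)/8$ for odd $n\ge7$. Lastly, Theorem~\ref{Thm:Ring} leaves open the multiplication for small $m$, where triples with strict inequality in Lemma~\ref{Lem:Kron} are no longer excluded by their degrees.

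\end{document}
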